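# Good Overlap Limits Classical Hardness: Size-Independent Bounds for Electronic Ground State Energy Estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calculations on small molecules by Choi *et al.* indicate that state preparation is the only part of quantum ground-state energy estimation whose cost follows classical hardness. We prove a quantitative form of this connection for systems of any size. If a Slater determinant has squared overlap $p_0$ with the ground state, then configuration interaction truncated at an excitation rank polynomial in $\log(1/p_0)$ and $g/\epsilon$ gives the total energy within $\epsilon$. The result holds for the full Coulomb interaction and requires no spectral gap. The energy scale $g$ depends only on the basis and the determinant, and it stays bounded for uniformly localized mean-field references. At fixed $g/\epsilon$, the classical cost is therefore polynomial for every constant overlap and quasi-polynomial for inverse-polynomial overlap. In this setting, phase estimation from a Hartree–Fock state, or from a short qubit coupled cluster circuit, cannot solve an exponentially hard family in polynomial time. For qubit Hamiltonians with bounded interaction strength per site, rank $O[(g/\epsilon)\log^2(4/p_0)]$ suffices, and we give examples that require it.

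## I. Introduction

The electronic structure problem asks for the lowest eigenvalue $E_0$, at fixed electron number, of

$$
H=\sum_{pq}h_{pq}\,a_p^\dagger a_q+\frac12\sum_{pqrs}\langle pq|rs\rangle\,a_p^\dagger a_q^\dagger a_s a_r , \tag{1}
$$

where the indices run over $N$ spin-orbitals. Chemical precision is a fixed error $\epsilon$, about one millihartree, in this total energy. Quantum phase estimation (QPE) reaches it in time polynomial in $N$, $1/\epsilon$ and $1/p_0$, where $p_0$ is the squared overlap of the initial state with the ground state [1].

Choi *et al.* [2] examined how quantum costs respond to classical hardness, which they measured by the errors of truncated configuration interaction (CI) and coupled cluster theory. For H$_4$, H$_2$O and N$_2$, measurement and Hamiltonian-encoding costs showed no correlation with hardness, whereas state preparation did. Short qubit coupled cluster (QCC) circuits [3] nevertheless gave sizeable overlaps where chemical precision was out of reach. The authors took this as encouraging for quantum advantage. Lee *et al.* [4] argued from numerical evidence that easy state preparation may generically come with efficient classical heuristics. Neither study proves a relation between the two.

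Rigorous results cover other regimes. With a good initial state and inverse-polynomial precision, energy estimation is BQP-complete [5–7]. The general classical algorithms of Refs. [5, 8] are efficient when the error is a constant fraction of the extensive energy scale, and they take exponential time at fixed $\epsilon$. The guarantees for the truncated power method need an approximately sparse ground state [9, 10].

The closest result is due to Zhang, Wu and Yuan [11]. They reach any constant $\epsilon$ classically for local lattice Hamiltonians, provided that $p_0\ge 1/2$ and the gap is sufficiently large compared with $\epsilon$. They leave inverse-polynomial overlap as an open question.

The aim of this work is to bound classical hardness directly by the overlap. With $L=\ln(4/p_0)$, we show that CI around a determinant of overlap $p_0$ has error at most $\epsilon$ at excitation rank

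$$
K=O\!\left(\frac g\epsilon L^2+\sqrt{\frac g\epsilon}\,L^{5/2}\right). \tag{2}
$$

The implied constant is universal, and $g$ is given in Eq. (13). The system size does not otherwise appear. We establish three things:

1. Equation (2) holds for the molecular Hamiltonian. Its first term alone suffices when the interaction strength per site is bounded.
2. The bound extends to correlated initial states, including QCC states, and to overlaps summed over nearly degenerate eigenstates, as used in Ref. [2].
3. The first term is optimal for the class with bounded strength per site.

Section II develops the estimates and verifies their hypotheses. Section III proves the main theorem and discusses its consequences and limits. Section IV concludes.

## II. Theory

### A. Excitation rank and regular Hamiltonians

Fix a normalized reference state $\Phi$ in a finite-dimensional space. Let $\mathcal N$ be a Hermitian operator with nonnegative integer eigenvalues and spectral projectors $P_k$, with $P_0=|\Phi\rangle\langle\Phi|$. For a determinant, $\mathcal N$ is the excitation rank, that is, the number of electrons in virtual orbitals. We then work at the electron number of $\Phi$.

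Write $E_\Phi=\langle\Phi|H|\Phi\rangle$. Let $E^{\rm CI}_K\ge E_0$ be the minimum energy over states of rank at most $K$. The notation $\pm A\le B$ means $-B\le A\le B$.

**Definition.** Let $g>0$, let $d\ge1$ be an integer, and let $\nu\in\{1,3\}$. We call $H$ *$(g,d,\nu)$-regular* if

$$
H=E_\Phi+J+Y+\sum_{j=1}^d\,(T_j+T_j^\dagger), \tag{3}
$$

with the following properties.

- **(R1)** $J$ commutes with $\mathcal N$, and $0\le J\le g\,\mathcal N^{(\nu+1)/2}$.
- **(R2)** $Y$ is Hermitian, changes the rank by at most $d$, and obeys $\pm Y\le J/2+g\mathcal N$.
- **(R3)** $T_j$ raises the rank by exactly $j$. With $\sigma_j=\|T_j\Phi\|$,
$$
\sigma_j^2-g^2\mathcal N^\nu\le[T_j^\dagger,T_j]\le\sigma_j^2+g^2\mathcal N .
$$

Sections II D and II E verify these conditions for two classes of Hamiltonians. Throughout, $C$ denotes constants that depend only on $d$.

We have $J\Phi=0$. The positive operator $J/2+g\mathcal N-Y$ has zero expectation in $\Phi$, so $Y\Phi=0$ as well. Thus $\sigma^2=\sum_j\sigma_j^2$ is the energy variance of $\Phi$. Regularity allows $\sigma^2$ to be extensive. We will show that a good overlap does not.

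### B. Size of the excitation operators

**Lemma 1.** Let $H$ be $(g,d,\nu)$-regular.

(a) Let $\Gamma\ge g$, $k_0\ge1+\sigma^2/\Gamma^2$ and $Z=\mathcal N+k_0$. Then $V=H-E_\Phi-J$ satisfies

$$
\pm V\le D,\qquad D=J/2+4d\,\Gamma Z. \tag{4}
$$

(b) If $m\ge1$ is an integer and $\sigma\ge20\,d\,g\,(dm)^{\nu/2}$, then $E_\Phi-E_0\ge\frac\sigma2\sqrt{m/d}$.

*Proof.* Fix $j$. Put $s_k=\|T_jP_k\|$, with $s_k=0$ for $k<0$. Since $\|T_j^\dagger P_k\|=s_{k-j}$, condition (R3) gives

$$
s_{k-j}^2+\sigma_j^2-g^2k^\nu\;\le\; s_k^2\;\le\; s_{k-j}^2+\sigma_j^2+g^2k . \tag{5}
$$

The upper bound holds for every $k\ge0$, and the lower bound holds whenever $P_k\neq0$.

(a) Iterating the upper bound gives $s_k\le\sigma\sqrt{k+1}+gk$, and the right side increases with $k$. For any vector $\chi$,

$$
|\langle\chi|T_j+T_j^\dagger|\chi\rangle|\le\sum_k s_k\left(\|P_k\chi\|^2+\|P_{k+j}\chi\|^2\right).
$$

Hence $\pm(T_j+T_j^\dagger)\le2\sigma\sqrt{\mathcal N+1}+2g\mathcal N\le3\Gamma Z$, where we used $2\sigma\sqrt{k+1}\le\sigma^2/\Gamma+\Gamma(k+1)$. Summing over $j$ and adding (R2) proves Eq. (4).

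(b) Choose $j$ with $\sigma_j\ge\sigma/\sqrt d$. Then $g^2k^\nu\le\sigma_j^2/2$ for $k\le dm$. Because $s_{k-j}>0$ implies $P_k\ne0$, induction in Eq. (5) gives $s:=s_{j(m-1)}\ge\sigma_j\sqrt{m/2}$.

Take a unit vector $\chi$ of rank $j(m-1)$ with $\|T_j\chi\|=s$, and use the trial state $(\chi-T_j\chi/s)/\sqrt2$. The term $T_j+T_j^\dagger$ contributes $-s$ to its energy, and the other $T_{j'}$ contribute zero. By (R1) and (R2), $J+Y$ contributes at most

$$
\tfrac52\,g\,(dm)^{(\nu+1)/2}\le\sigma_j\sqrt m/8 .
$$

Therefore $E_\Phi-E_0\ge\sigma_j\sqrt m/2$. ∎

We record a consequence of Eq. (4):

$$
H-E_\Phi\;\ge\;J-D\;=\;D-8d\,\Gamma Z\;\ge\;-4d\,\Gamma Z. \tag{6}
$$

### C. Energy cost of truncating the rank

Let $\Pi$ project onto the eigenstates with energy at most $E_0+\delta$, where $0\le\delta\le g$. Our overlap assumption is

$$
\|\Pi P_{\le R}\|^2\ge p_0>0 . \tag{7}
$$

It says that some state of rank at most $R$ has weight at least $p_0$ in this energy window. The case $R=\delta=0$ concerns the overlap of $\Phi$ with the ground space. We keep the notation $L=\ln(4/p_0)>1$.

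Most of a low-energy state may lie at high rank, so a sharp cutoff can be costly. We instead damp its components gradually. The identity in Eq. (9) below is the standard IMS localization formula, whose use in particle number goes back to Refs. [12, 13]. The exponential weight follows the idea of Brooks' bound on the spectrum of a Laplacian by volume growth [14].

**Lemma 2.** Assume regularity and Eq. (7). Let $\Gamma\ge g$, $k_0\ge4d^2+\sigma^2/\Gamma^2$ and $0<\alpha\le\sqrt{k_0}/(4d^2)$. Then

$$
E^{\rm CI}_K\le E_0+\delta+48d^4\,\Gamma\alpha^2
\quad\text{for}\quad
K\ge R+\frac{L\sqrt{R+k_0}}{\alpha}+\frac{L^2}{4\alpha^2}. \tag{8}
$$

*Proof.* **Localization.** Put $H'=H-E_0$. For a vector $\psi$, write $\psi_k=P_k\psi$ and $D_k=\langle\psi_k|D|\psi_k\rangle$. We identify a real sequence $\zeta_k$ with the operator $\sum_k\zeta_kP_k$. Expanding both sides shows that

$$
\langle\zeta\psi|H'|\zeta\psi\rangle=\mathrm{Re}\langle\zeta^2\psi|H'\psi\rangle-\frac12\sum_{k,l}(\zeta_k-\zeta_l)^2\,\mathrm{Re}\langle\psi_k|V|\psi_l\rangle . \tag{9}
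$$

The operator $D$ commutes with $\mathcal N$. Applying Eq. (4) to $\psi_k\pm\psi_l$ therefore gives $|\mathrm{Re}\langle\psi_k|V|\psi_l\rangle|\le(D_k+D_l)/2$ for $k\neq l$. Only $|k-l|\le d$ contributes, so

$$
\langle\zeta\psi|H'|\zeta\psi\rangle\le\mathrm{Re}\langle\zeta^2\psi|H'\psi\rangle+d\sum_kD_k\max_{|l-k|\le d}(\zeta_k-\zeta_l)^2 . \tag{10}
$$

**Weights.** Set $\theta=\sqrt{p_0}/2=e^{-L/2}$ and, for $k\ge0$,

$$
W_k=e^{-\alpha(\sqrt{k+k_0}-\sqrt{R+k_0})},\qquad
f_k=\max(W_k-\theta,0),\qquad
\eta_k=\frac{W_k}{\sqrt{k+k_0}} .
$$

Then $f_k=0$ once $k$ reaches the threshold for $K$ in Eq. (8).

As functions of real $k$, the weights satisfy $|(\ln\eta)'|\le1/(4d^2)$ and $|W'|=\alpha\eta/2$. In particular, $\eta$ changes by less than a factor of two over a distance $d$. For $|l-k|\le d$ this gives

$$
|\eta_l-\eta_k|\le\frac{\eta_k}{2d},\qquad|f_l-f_k|\le d\,\alpha\,\eta_k . \tag{11}
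$$

**Choice of state.** Let $\mu=\|f\Pi\|$, and choose a unit vector $\psi=\Pi\psi$ with $\Pi f^2\psi=\mu^2\psi$. Since $f_k\ge1/2$ for $k\le R$, Eq. (7) gives $\mu\ge\theta$. Since $0\le\eta\le W\le f+\theta$, it follows that

$$
\|\eta\Pi\|\le\|W\Pi\|\le2\mu .
$$

The vector $H'\psi$ lies in the range of $\Pi$ and has norm at most $\delta$. Consequently,

$$
\mathrm{Re}\langle\eta^2\psi|H'\psi\rangle\le4\mu^2\delta,\qquad
\langle f^2\psi|H'\psi\rangle=\mu^2\langle\psi|H'|\psi\rangle\le\mu^2\delta .
$$

**Energy.** Define $\Omega=\sum_k\eta_k^2D_k$. Equation (6) and $E_0\le E_\Phi$ give $D\le H'+8d\Gamma Z$. Combining this with Eqs. (10) and (11) for $\zeta=\eta$,

$$
\Omega\le\langle\eta\psi|H'|\eta\psi\rangle+8d\Gamma\|W\psi\|^2
\le4\mu^2\delta+\frac\Omega4+32d\Gamma\mu^2 .
$$

As $\delta\le\Gamma$, we obtain $\Omega\le48d\Gamma\mu^2$. Now take $\zeta=f$ in Eq. (10):

$$
\langle f\psi|H'|f\psi\rangle\le\mu^2\delta+d^3\alpha^2\Omega\le\mu^2(\delta+48d^4\Gamma\alpha^2).
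$$

The vector $f\psi$ has norm $\mu$ and rank at most $K$. ∎

### D. Molecular Hamiltonians

Let $x=(\mathbf r,s)$ and $y=(\mathbf r',s')$ denote position and spin. Integrals over them include spin sums, and $v(x,y)=1/|\mathbf r-\mathbf r'|$ in atomic units.

Let $\Phi$ be any determinant, not necessarily self-consistent. Its occupied and virtual orbitals are $\varphi_i$ and $\varphi_a$, and its density matrix is $\gamma(x,y)=\sum_i\varphi_i(x)\varphi_i^*(y)$. We use three pieces of mean-field data:

- The spectral range $w$ of the $N\times N$ Fock matrix $F$ of $\Phi$.
- The basis density $\rho=\sup_x\sum_{p=1}^N|\varphi_p(x)|^2$.
- An envelope $|\gamma(x,y)|\le G(\mathbf r-\mathbf r')$, with moments $G_0=\int G(\mathbf z)\,d^3z$ and $G_2=\int|\mathbf z|^2G(\mathbf z)\,d^3z$.

All of these can be taken finite for any molecule in a Gaussian basis. Define

$$
u=5\rho^{1/3},\qquad\omega=32\pi\rho\,G_0G_2 . \tag{12}
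$$

**Proposition 1.** The Hamiltonian in Eq. (1) is $(g,2,3)$-regular with

$$
g=5(w+u+\omega). \tag{13}
$$

*Proof.* Introduce the particle and hole fields

$$
c(x)=\sum_a\varphi_a(x)\,a_a,\qquad b(x)=\sum_i\varphi_i^*(x)\,a_i^\dagger .
$$

Both annihilate $\Phi$ and have norm at most $\sqrt\rho$. At the electron number of $\Phi$, we have $\int c^\dagger c=\int b^\dagger b=\mathcal N$. Put $n=c^\dagger c-b^\dagger b$ and $B=bc$.

The normal-ordered density is $n+B+B^\dagger$. Wick's theorem therefore gives Eq. (3) with

$$
\begin{aligned}
T_1&=\sum_{ai}F_{ai}\,a_a^\dagger a_i,\qquad
T_2=\tfrac12\iint v\,B^\dagger(x)B^\dagger(y),\qquad
J=\tfrac12\iint v\,n(x)n(y),\\
Y&=F_{\rm d}-S+X+\iint v\,\big[n(x)B(y)+B^\dagger(x)n(y)\big].
\end{aligned}
$$

Here $X=\iint vB^\dagger(x)B(y)$, and $S=J-{:}J{:}$ is a one-body self-energy. The operator $F_{\rm d}$ is the rank-preserving part of the normal-ordered Fock operator. At rank $k$, each of its eigenvalues is a sum of $k$ differences between virtual-block and occupied-block eigenvalues of $F$. Thus $\pm F_{\rm d}\le w\mathcal N$.

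For scalar or vector-valued $\xi$, we use the Coulomb seminorm $\|\xi\|_v^2=\iint v\langle\xi(x)|\xi(y)\rangle$. In a unit vector $\chi$, we have $\langle J\rangle=\frac12\|n\chi\|_v^2\ge0$ and $\langle X\rangle=\|B\chi\|_v^2\ge0$.

**Step 1: direct interaction.** On one particle, $2S$ has kernel $v(x,y)\gamma_{\rm vir}(x,y)$, where $\gamma_{\rm vir}$ is the virtual projector. Its expectation in a normalized orbital $\varphi$ is

$$
\int\frac{d^3k}{2\pi^2|\mathbf k|^2}\,\|\gamma_{\rm vir}\,e^{-i\mathbf k\cdot\mathbf r}\varphi\|^2\le\frac{2\kappa}\pi+\frac{8\pi\rho}{\kappa^2}.
$$

For $|\mathbf k|\le\kappa$ we bounded the squared norm by one. For $|\mathbf k|>\kappa$ we used Parseval's identity, which bounds its integral by $2\rho(2\pi)^3$. With $\kappa=4\rho^{1/3}$ the result is less than $u$. The same holds for holes, so $0\le S\le u\mathcal N$.

At rank $k$, write $n(x)=\sum_{l=1}^{2k}n_l(x)$ in first quantization, with one term for each particle or hole. The same estimate gives $\|n_l\chi\|_v^2\le u$. By the triangle inequality, $J\le2u\mathcal N^2$, which proves (R1).

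**Step 2: pair polarization.** Define the potential operator

$$
U(x)=\int v(x,y)B(y)\,dy=\sum_{ai}M_{ai}(x)\,a_i^\dagger a_a,\qquad
M_{ai}(x)=\int v(x,y)\varphi_i^*(y)\varphi_a(y)\,dy .
$$

Poisson's equation gives $\int\|\nabla U\chi\|^2d^3r=4\pi\langle X\rangle$. Orthonormality gives $b(x)=\int\gamma^*(x,y)b(y)\,dy$ and $\int\gamma^*(x,y)c(x)\,dx=0$. Hence

$$
\langle X\rangle=\iint\gamma^*(x,y)\,\big\langle[U(x)-U(y)]\chi\,\big|\,b(y)c(x)\chi\big\rangle .
$$

Only a difference of potentials appears, and this controls the long range of the interaction. Apply Cauchy–Schwarz with weight $G$, together with

$$
\int\|[U(\mathbf r+\mathbf z)-U(\mathbf r)]\chi\|^2d^3r\le|\mathbf z|^2\int\|\nabla U\chi\|^2d^3r .
$$

Including the spin sums, we find $\langle X\rangle^2\le(16\pi G_2\langle X\rangle)(2\rho G_0\langle\mathcal N\rangle)$. Thus

$$
0\le X\le\omega\mathcal N. \tag{14}
$$

The last term of $Y$ has expectation at most $2\|n\chi\|_v\|B\chi\|_v\le\langle J\rangle/2+4\langle X\rangle$ in absolute value. Therefore $\pm Y\le J/2+(w+u+5\omega)\mathcal N$, which proves (R2).

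**Step 3: fluctuation of the potential.** At rank one, Eq. (14) reads $\|\sum t_{ai}\varphi_i^*\varphi_a\|_v^2\le\omega\sum|t_{ai}|^2$. By duality,

$$
\sum_{ai}\Big\|\int M_{ai}(x)\,\xi(x)\,dx\Big\|^2\le\omega\|\xi\|_v^2 . \tag{15}
$$

This applies to vector-valued $\xi$ component by component.

Let $\Lambda^2=\sup_x\sum_{ai}|M_{ai}(x)|^2$. Split $1/|\mathbf z|$ into $\min(1/|\mathbf z|,1/r_0)$ and a remainder. The first part is the potential of a unit charge spread over a sphere of radius $r_0$, for which $\|\xi\|_v^2=1/r_0$. Equation (15) bounds its contribution. The remainder has squared $L^2$ norm $4\pi r_0/3$, so its squared matrix elements sum to at most $8\pi\rho r_0/3$. With $r_0=\rho^{-1/3}$,

$$
\Lambda\le\sqrt{\omega/r_0}+\sqrt{8\pi\rho r_0/3}\le\omega+u. \tag{16}
$$

**Step 4: commutators.** Let $\beta_p$ range over the quasiparticle annihilators $a_a$ and $a_i^\dagger$. Let $\partial_p$ be the anticommuting derivative with respect to $\beta_p$. For an index set $I$, write $\beta_I$ and $\partial_I$ for the ordered products.

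The operator $A=T_j^\dagger$ is a homogeneous polynomial of degree $2j$ in the $\beta_p$. In Wick's expansion of $AA^\dagger$, a term with $m$ contractions leaves $2j-m$ annihilators and $2j-m$ creators. Normal ordering them gives the sign $(-1)^m$. Hence

$$
[T_j^\dagger,T_j]=\sum_{m=1}^{2j}(-1)^mQ_m,\qquad
Q_m=\sum_{|I|=m}(\partial_IA)^\dagger(\partial_IA)\ge0,\qquad Q_{2j}=\sigma_j^2 . \tag{17}
$$

For $j=1$, the block $(F_{ai})$ has norm at most $w$. Thus $Q_1\le2w^2\mathcal N$, and (R3) follows.

For $j=2$, we have $\partial_pA=\int(\partial_pB(x))\,U(x)\,dx$. Up to sign, $\partial_pB(x)$ equals $\varphi_a(x)b(x)$ or $\varphi_i^*(x)c(x)$. Bessel's inequality therefore gives

$$
\sum_p\Big\|\int(\partial_pB(x))\,\xi(x)\,dx\Big\|^2\le\int\big(\|b(x)\xi(x)\|^2+\|c(x)\xi(x)\|^2\big)dx . \tag{18}
$$

Write $\partial_pA=\sum_{|I|=3}\mathsf t_{pI}\beta_I$, so that $\partial_IA=\pm\sum_p\mathsf t_{pI}\beta_p$. Apply Eq. (18) to $\xi=U\chi$, where $\chi$ is any Fock-space state with three quasiparticles. The operator $U(x)$ commutes with $b$ and $c$, and has norm at most $\Lambda$ on two-quasiparticle states. This shows that the matrix $\mathsf t$ obeys $\|\mathsf t\|^2\le3\Lambda^2$. Consequently,

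$$
Q_1+Q_3\le3\Lambda^2\left[\binom{2\mathcal N}{3}+2\mathcal N\right]\le10\Lambda^2\mathcal N^3 . \tag{19}
$$

For $Q_2$, use

$$
\partial_p\partial_{p'}A=\int(\partial_p\partial_{p'}B)\,U\,dx-\int(\partial_{p'}B)(\partial_pU)\,dx .
$$

Apply each term to a unit vector $\chi$, and sum the squared norms over ordered pairs $(p,p')$.

The first term is $\pm\int M_{ai}B$ when $\{p,p'\}=\{a,i\}$ and vanishes otherwise. By Eqs. (14) and (15), it contributes at most $2\omega^2\langle\mathcal N\rangle$.

In the second term, $\partial_pU$ is linear in annihilators. It anticommutes with $b$ and $c$, and $\sum_p\|\partial_pU(x)\|^2\le2\Lambda^2$. By Eq. (18), this term contributes at most $4\Lambda^2\langle\mathcal N\rangle$.

Since $Q_2$ counts each unordered pair once,

$$
Q_2\le(2\omega^2+4\Lambda^2)\mathcal N . \tag{20}
$$

Equations (16), (17), (19) and (20) prove (R3). ∎

### E. Hamiltonians with bounded strength per site

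Consider, up to an additive constant,

$$
H=\sum_Xh_X,\qquad|X|\le d,\qquad\sum_{X\ni p}\|h_X\|\le g_0\ \text{ for every site }p, \tag{21}
$$

where $h_X$ is Hermitian and acts on the set of sites $X$. No geometry is assumed. The sites may be qubits, with $\Phi$ any product state and $\mathcal N$ the number of qubits flipped from it. They may also be fermionic modes, with number-conserving $h_X$ and $\Phi$ an occupation-number state.

**Proposition 2.** Such a Hamiltonian is $(Cg_0,d,1)$-regular, with $J=0$.

*Proof.* Let $\beta_p$ be the lowering operator on site $p$ that annihilates $\Phi$, and put $n_X=\sum_{p\in X}\beta_p^\dagger\beta_p$. The sum over all sites equals $\mathcal N$ for qubits and $2\mathcal N$ for fermions.

Expand each $h_X$ in the basis $\beta_I^\dagger\beta_{I'}$ with $I,I'\subseteq X$. The absolute coefficients sum to at most $C\|h_X\|$. The constants give $E_\Phi$, and the pure creation and annihilation terms give $T_j$ and $T_j^\dagger$. The remaining terms form $Y$. Each of them obeys

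$$
|\langle\chi|\beta_I^\dagger\beta_{I'}|\chi\rangle|\le\|\beta_I\chi\|\,\|\beta_{I'}\chi\|\le\langle\chi|n_X|\chi\rangle .
$$

Summing proves (R2).

In $[T_j^\dagger,T_j]$, only pairs of overlapping monomials contribute. The commutator $O$ of such a pair acts on a set $X'$ of at most $2d$ sites and conserves $n_{X'}$. Thus $O-\langle\Phi|O|\Phi\rangle$ and its adjoint vanish on the kernel of $n_{X'}$. Its expectation is therefore at most $2\|O\|\langle n_{X'}\rangle$ in absolute value. The norms of all $O$ that involve a given site sum to at most $Cg_0^2$, and the reference expectations sum to $\sigma_j^2$. This proves (R3). ∎

## III. Results and Discussion

### A. Convergence of truncated CI

**Theorem 1.** Let $H$ be $(g,d,\nu)$-regular, $0<\epsilon\le g$ and $0\le\delta\le g$. Suppose that a state of rank at most $R$ has weight at least $p_0$ on the eigenstates within $\delta$ of $E_0$. Put $L=\ln(4/p_0)$. Then

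$$
\sigma^2\le Cg^2(L+R)^\nu, \tag{22}
$$

and $E_0\le E_K^{\rm CI}\le E_0+\delta+\epsilon$ whenever

$$
K\ge R+C\left[\frac g\epsilon L^2+L\sqrt{\frac g\epsilon\,(L+R)^\nu}\right]. \tag{23}
$$

This applies with $\nu=3$ to molecules and with $\nu=1$ to the class in Eq. (21).

*Proof.* We apply Lemma 2 twice. The first application bounds the variance.

Let $M=L+R$, and choose

$$
\Gamma=\max(g,\sigma/\sqrt M),\qquad k_0=4d^2+M,\qquad\alpha=\sqrt M/(4d^2).
$$

Lemma 2 gives a rank $K_1\le CM$ with $E_{K_1}^{\rm CI}\le E_0+\delta+3\Gamma M$. Equation (6) gives $E_{K_1}^{\rm CI}\ge E_\Phi-4d\Gamma(K_1+k_0)$. Together,

$$
E_\Phi-E_0\le C_1\Gamma M,
$$

with $C_1$ depending only on $d$.

If $\sigma\le g\sqrt M$, Eq. (22) already holds. Otherwise $E_\Phi-E_0\le C_1\sigma\sqrt M$. The conclusion of Lemma 1(b) then fails for $m=\lfloor4dC_1^2M\rfloor+1$, so its hypothesis fails too. This gives $\sigma<20dg(dm)^{\nu/2}$ and proves Eq. (22).

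For the second application, choose

$$
\Gamma=g,\qquad k_0=4d^2+\sigma^2/g^2,\qquad\alpha^2=\epsilon/(48d^4g).
$$

These values are admissible because $\alpha\le1/(2d)\le\sqrt{k_0}/(4d^2)$. By Eq. (22), $R+k_0\le CM^\nu$. Equation (8) now yields Eq. (23). ∎

Setting $R=\delta=0$ and $\nu=3$ gives Eq. (2). For $R=0$ and $\nu=1$, the second term in the brackets is at most the first.

Equation (22) also gives an orthogonality catastrophe without a gap assumption:

$$
\langle\Phi|\Pi|\Phi\rangle\le4\exp\!\left[-C^{-1}(\sigma/g)^{2/\nu}\right]. \tag{24}
$$

Louvet, Ayral and Waintal [15] proposed estimating overlaps from energies and variances. Equation (24) is a rigorous upper bound that needs no estimate of $E_0$.

### B. Classical cost compared with QPE

There are at most $(N+1)^{2K}$ configurations of rank at most $K$. The CI matrix can be built and diagonalized in time polynomial in its dimension and in the number of bits of precision. Theorem 1 therefore has the following consequence.

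**Corollary 1.** Consider a family of Hamiltonians and given references from Sec. II D or II E, with $g/\epsilon$ and $d$ bounded. Assume Eq. (7) with $\delta\le\epsilon/2$. Then $E_0$ can be computed deterministically within $\epsilon$ in

- polynomial time, if $p_0$ and $R$ are constants;
- time $\exp[O(\log^{7/2}N)]$ for molecules, or $\exp[O(\log^3N)]$ for Eq. (21), if $p_0\ge N^{-O(1)}$ and $R=O(\log N)$;
- quasi-polynomial time, if $\log(1/p_0)$ and $R$ are polylogarithmic in $N$.

For molecules, $g$ stays bounded whenever $w$, $\rho$, $G_0$ and $G_2$ do. The density $\rho$ is bounded for a fixed atom-centred basis with a minimum interatomic distance and a uniformly positive overlap matrix. The moments are bounded if the reference density matrix decays exponentially at a uniform rate, as is characteristic of insulating mean-field solutions [16]. None of these conditions refers to the gap, sparsity or entanglement of the exact ground state.

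**Table I.** Classical guarantees at an arbitrarily small, fixed error in the total energy, with bounded local energy scale.

| Method | Hamiltonians | Overlap | Further condition | Time |
|---|---|---|---|---|
| Refs. [5, 8] | local | constant | none | exponential |
| Ref. [9] | Pauli sums | $N^{-O(1)}$ | polynomial $\ell_1$ norm of the ground state | polynomial |
| Ref. [11] | local, on a lattice | $\ge1/2$ | spectral gap | polynomial |
| This work | Eq. (21) or Coulomb | any constant | none beyond bounded $g$ | polynomial |
| This work | Eq. (21) or Coulomb | $N^{-O(1)}$ | none beyond bounded $g$ | quasi-polynomial |

The last row answers the question of Ref. [11] in quasi-polynomial time. Whether polynomial time is possible in that regime remains open.

### C. QCC and other correlated initial states

Consider a QCC state $\prod_{l=1}^{N_{\rm ent}}e^{-i\theta_l\hat P_l}\Phi$ in the Jordan–Wigner encoding, with weight $p_0$ in the energy window. Suppose each Pauli product $\hat P_l$ flips at most $n_f$ occupations. Generators with a nonzero energy gradient at $\Phi$ for Eq. (1) have $n_f\le4$.

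Let $\Theta=\sum_l|\theta_l|$ and $m=\lceil e\Theta+L/2\rceil$. In the joint Taylor expansion of the exponentials, the terms of order above $m$ have total norm at most

$$
\sum_{j>m}\frac{\Theta^j}{j!}\le e^{e\Theta-m}\le\frac{\sqrt{p_0}}2 .
$$

The other terms flip at most $n_fm$ occupations. At the correct electron number, their rank is at most $R=\lceil n_fm/2\rceil$. The part of the state above rank $R$ thus has norm at most $\sqrt{p_0}/2$. By the triangle inequality, Eq. (7) holds with $p_0/4$ in place of $p_0$.

For bounded $n_f$, Corollary 1 therefore covers QCC circuits with polylogarithmically many generators. It also covers arbitrarily many generators if the total angle is polylogarithmic. The classical calculation does not need to know the circuit.

For qubit Hamiltonians in Eq. (21), the two types of initial state considered in Ref. [11] are also covered.

- *Superpositions of $N_c$ orthonormal product states.* By Cauchy–Schwarz, one of them has weight at least $p_0/N_c$. One runs CI around each and keeps the lowest energy.
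- *States prepared from a product state by $t$ layers of two-qubit gates, with $t$ constant.* Conjugating $H$ by the circuit multiplies $d$ and $g_0$ by at most $2^t$ and makes the initial state a product state.

Choi *et al.* observed that a sizeable overlap needs a simpler ansatz than chemical precision does. Theorem 1 limits this difference when complexity is measured by excitation rank. Fix $g/\epsilon$, and suppose rank $R\ge1$ achieves a 10% overlap. Then error $\epsilon$ is achieved at rank $O(R^{3/2})$ for molecules, and at rank $R+O(\sqrt R)$ for Eq. (21).

### D. Optimality of the rank bound

**Proposition 3.** Let $N$ be even and $\max\{16,\ln(N+1)\}\le\ell\le N/2$. There is an $N$-qubit Hamiltonian obeying Eq. (21) with $d=2$, and a product state with ground-space weight at least $e^{-3\ell}$, such that

$$
E^{\rm CI}_K-E_0\ge\frac{g_0\ell^2}{32N}\qquad\text{for all }K\le N/4 .
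$$

*Proof.* We use a collective-spin model whose ground state is known exactly [17]. With total spin operators $S_x,S_y,S_z$ and $\lambda=\ell/N$, let

$$
H=\frac{g_0}N(S_x-i\lambda S_y)(S_x+i\lambda S_y)=\frac{g_0}N\left(S_x^2+\lambda^2S_y^2-\lambda S_z\right)\ge0 .
$$

Expanding in Pauli operators verifies Eq. (21).

Let $\chi$ be the normalized symmetric state with $S_x\chi=0$. Set $\tanh\tau=\lambda$, so that $\tau\le2\lambda$. Because $e^{\tau S_z}S_xe^{-\tau S_z}=\cosh\tau\,(S_x+i\lambda S_y)$, the vector $e^{\tau S_z}\chi$ is a ground state with $E_0=0$. Its squared norm is at most $e^{\tau N}\le e^{2\ell}$.

Let $\Phi$ have all spins along $+y$. Each factor of $e^{\tau S_z}\Phi$ has squared amplitude $\frac12\cosh\tau$ on each of the two $x$-basis states. Hence

$$
|\langle\Phi|e^{\tau S_z}\chi\rangle|^2=\binom N{N/2}\left(\frac{\cosh\tau}2\right)^N\ge\frac1{N+1}\ge e^{-\ell}.
$$

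This proves the overlap bound.

Finally, $\mathcal N=N/2-S_y$, so states of rank at most $N/4$ have $\langle S_y^2\rangle\ge N^2/16$. Their energy is at least $(g_0/N)(\ell^2/16-\ell/2)\ge g_0\ell^2/(32N)$. ∎

Take $p_0=e^{-3\ell}$ and $\epsilon=g_0\ell^2/(64N)$. Error $\epsilon$ then requires

$$
K>\frac N4=\frac1{2304}\,\frac{g_0}\epsilon\ln^2\frac1{p_0}.
$$

For the class in Eq. (21) with $R=0$, the rank bound is thus optimal up to a constant when $g_0/\epsilon$ is large and $p_0$ is below a fixed power of $\epsilon/g_0$. We do not know whether the additional $L^{5/2}$ term is needed for molecules.

### E. Scope of the results

The bounds are asymptotic. At millihartree precision, the rank in Eq. (23) exceeds the electron count of present benchmark molecules, so it does not predict their CI errors. Large polynomial or quasi-polynomial quantum speedups remain possible.

Fixed precision is essential. The BQP-hard instances of Refs. [5, 6] have polynomial $g_0/\epsilon$ and initial states supported on polynomially many configurations. No classical algorithm can therefore replace $g_0/\epsilon$ in our exponent by its polylogarithm, unless all of BQP has quasi-polynomial classical algorithms.

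Corollary 1 also does not cover references for which $g$ grows with size, as it can for metals. Nor does it cover general initial states of extensive rank, such as those obtained by adiabatic evolution or from matrix product states.

## IV. Conclusion

We have proved that the overlap of a simple initial state controls the convergence of truncated CI, with no explicit dependence on system size and no gap assumption. This extends the link between state preparation and classical hardness seen in Ref. [2] from a few molecules to arbitrarily large Coulomb systems with bounded $g$.

The result also restricts the route to quantum advantage suggested there. At fixed precision and bounded $g$, a Hartree–Fock or short QCC state with inverse-polynomial overlap already implies a quasi-polynomial classical algorithm. For QPE to solve an exponentially hard family in polynomial time by virtue of a good overlap, either $g/\epsilon$ or the excitation rank needed for that overlap must grow faster than any power of $\log N$.

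## References

1. L. Lin and Y. Tong, PRX Quantum **3**, 010318 (2022).
2. S. Choi, I. Loaiza, R. A. Lang, L. A. Martínez-Martínez, and A. F. Izmaylov, "Probing quantum efficiency: Exploring system hardness in electronic ground state energy estimation," arXiv preprint (November 2023).
3. I. G. Ryabinkin, T.-C. Yen, S. N. Genin, and A. F. Izmaylov, J. Chem. Theory Comput. **14**, 6317 (2018).
4. S. Lee *et al.*, Nat. Commun. **14**, 1952 (2023).
5. S. Gharibian and F. Le Gall, "Dequantizing the quantum singular value transformation: Hardness and applications to quantum chemistry and the quantum PCP conjecture," arXiv:2111.09079.
6. C. Cade, M. Folkertsma, S. Gharibian, R. Hayakawa, F. Le Gall, T. Morimae, and J. Weggemans, "Improved hardness results for the guided local Hamiltonian problem," ICALP (2023).
7. G. Waite, K. Lin, S. J. Elman, and M. J. Bremner, "Physically-motivated guiding states for local Hamiltonians," arXiv:2509.25815.
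8. F. Le Gall, "Classical algorithms for constant approximation of the ground state energy of local Hamiltonians," arXiv:2410.21833.
9. S. L. Chandra, D. Wang, and C. Zhang, "Ground state energy estimation and preparation by the truncated power method," arXiv:2610.05627.
10. J. Rajakumar *et al.*, "Computational complexity of sample-based quantum diagonalization," arXiv:2612.31330.
11. Y. Zhang, Y. Wu, and X. Yuan, "A dequantized algorithm for the guided local Hamiltonian problem," arXiv:2411.16163.
12. E. H. Lieb and J. P. Solovej, Commun. Math. Phys. **217**, 127 (2001).
13. M. Lewin, P. T. Nam, S. Serfaty, and J. P. Solovej, Commun. Pure Appl. Math. **68**, 413 (2015).
14. R. Brooks, Math. Z. **178**, 501 (1981).
15. T. Louvet, T. Ayral, and X. Waintal, arXiv:2306.02620.
16. M. Benzi, P. Boito, and N. Razouk, SIAM Rev. **55**, 3 (2013).
17. R. G. Unanyan and M. Fleischhauer, Phys. Rev. Lett. **90**, 133601 (2003).
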